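\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact smooth solitons and hairy Yang-Mills-dilaton black holes\\ with Lifshitz and hyperscaling violating asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lifshitz and hyperscaling violating Yang-Mills-dilaton black holes of Naeimipour, Mirza and Nasirimoghadam use three Wu-Yang monopoles, are real only for spherical horizons, and have a singular vacuum. We use a single $SO(n)$ field with a radially varying amplitude, and we find all magnetic solutions, in any dimension $n+1\geq4$, whose matter profiles do not depend on the mass. This gives exact black holes with non-Abelian hair, real couplings and spherical, planar or hyperbolic horizons for all $z>1$ and $\theta<(n-1)\min\{1,z-1\}$. In an explicit range of exponents, which is sharp within this class, the massless spherical solution is a smooth, causally complete soliton. The couplings of the dilaton are in general determined by the solution and are exponential only asymptotically. For the soliton family with $\theta=0$ they reduce to a cosmological constant and one exponential, and the gauge field becomes Abelian. There we prove a sharp mass bound, and we prove that the solutions continue to non-Abelian ones, so that one of the three gauge fields of the original Lifshitz action is enough. Every soliton family has exactly one Hawking-Page transition, also for $z>2$.
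\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Holographic models of nonrelativistic critical points \cite{Kachru,Huijse} are built on spacetimes that approach
\begin{equation}\label{hv}
ds^2=r^{2\alpha}\Big(-\frac{r^{2z}}{L^{2z}}dt^2+\frac{L^2dr^2}{r^2}+r^2d\Sigma_k^2\Big),\qquad \alpha=-\frac{\theta}{n-1},
\end{equation}
at large $r$. Here $z$ is the dynamical exponent, $\theta$ is the hyperscaling violation exponent, and $d\Sigma_k^2$ is an $(n-1)$-dimensional metric of constant curvature $k=0,\pm1$. We take $n\geq3$ and
\begin{equation}\label{range}
z>1,\qquad \theta<(n-1)\min\{1,z-1\}.
\end{equation}
For $\theta<n-1$, this is the interior of the region allowed by the null energy condition.

Exact black holes with arbitrary exponents are known in dilaton gravity with several Maxwell fields \cite{Tarrio,Alishahiha,Pedraza}. In the family of Pedraza, Sybesma and Visser \cite{Pedraza}, hyperbolic horizons require $\theta=(n-1)(z-1)$ and phase transitions require $z\leq2$. Naeimipour, Mirza and Nasirimoghadam \cite{NMN} found the Yang-Mills counterpart, which is our starting point. It has three gauge fields, each frozen in the Wu-Yang configuration. For $k=-1$ one of its gauge couplings is imaginary, and its phase transitions occur for $z<2$. The dilaton is proportional to $\ln r$, so even the massless solution is singular at the origin.

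Other Yang-Mills backgrounds of this kind include numerical black holes \cite{Devecioglu}, planar black holes that are exact when $z$ or $\theta$ takes a special value \cite{FanLu,FengGeng}, and meron black holes with constant gauge amplitude \cite{Canfora}. Smooth Lifshitz solitons have been found numerically in massive vector models \cite{Danielsson,Mann,Way}, and exactly in three-dimensional higher-derivative gravity \cite{Gonzalez}. The best known exact spherical solutions of Einstein gravity with a varying Yang-Mills amplitude are supersymmetric and have other asymptotics \cite{CV,Meessen}. We know of no earlier closed-form smooth spherical soliton of Einstein-gauge-dilaton gravity with the asymptotics \eqref{hv} and general $z$.

In this paper we obtain the following results.
\begin{itemize}
\item[(A)] We classify the solutions with one varying $SO(n)$ amplitude whose matter profiles are independent of the mass. They are governed by a quadratic polynomial.
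\item[(B)] They include black holes with $k=1,0,-1$, a compact gauge group and positive kinetic terms, throughout the range \eqref{range}.
\item[(C)] We determine exactly when the family contains a smooth soliton. In that case the black holes exist at every radius and undergo exactly one Hawking-Page transition.
\item[(D)] The Lifshitz action of Ref.~\cite{NMN}, with two of its three gauge fields switched off, has smooth non-Abelian solitons and spherical black holes of every radius. Their Abelian limit is explicit and saturates a Penrose-type inequality.
\end{itemize}
In (A)--(C) we let the solution determine the potential and the gauge coupling function, an idea familiar from scalar hair \cite{Anabalon,FLW}. These functions do not depend on the mass, so each family belongs to a single theory. No such freedom is used in (D).

Section \ref{bh} contains the classification and the black holes. The solitons are constructed in Sec.~\ref{sol}. We treat thermodynamics and stability in Sec.~\ref{thermo} and the phase transition in Sec.~\ref{crit}, and we conclude in Sec.~\ref{end}. The existence proof for (D) is given in the Appendix.

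\section{The structure of the black holes with one Yang-Mills field}\label{bh}
\subsection{Action and field equations}
Our action is
\begin{equation}\label{action}
I=\frac{1}{16\pi}\int d^{n+1}x\sqrt{-g}\Big(\mathcal R-V(\Phi)-\frac{4}{n-1}(\partial\Phi)^2-Z(\Phi)F^2\Big),\qquad Z>0,
\end{equation}
where $F^{IJ}=dA^{IJ}+qA^{IK}\wedge A^{KJ}$ is an $SO(n)$ field strength and $F^2=\sum_{I<J}F^{IJ}_{\mu\nu}F^{IJ\mu\nu}$. Reference \cite{NMN} has three such terms, with $Z_i=e^{-4\xi_i\Phi/(n-1)}$ and $q_i=1/e_i$. For $q\neq0$ only the ratio $Z/q^2$ matters, since $A$ can be rescaled.

Let $e^a$ and $\omega^{ab}$ be an orthonormal coframe and the spin connection of $d\Sigma_k^2$. We use the standard magnetic ansatz (see Refs.~\cite{VG,BR} for $n=3$),
\begin{equation}\label{ansatz}
ds^2=-\sigma^2N\,dt^2+\frac{dR^2}{N}+R^2d\Sigma_k^2,\qquad qA^{ab}=\omega^{ab},\qquad qA^{an}=w\,e^a,\qquad \Phi=\frac{n-1}{2}\varphi,
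\end{equation}
where $\sigma,N,w,\varphi$ depend on $R$. A dot denotes $d/dx$ with $x=\ln R$. The structure equations give
\begin{equation}\label{F}
qF^{ab}=(k-w^2)\,e^a\wedge e^b,\qquad qF^{an}=dw\wedge e^a,\qquad
q^2F^2=\frac{n-1}{R^4}\big[(n-2)(k-w^2)^2+2N\dot w^2\big].
\end{equation}
The Wu-Yang field is $w\equiv0$. Wherever $\dot w\neq0$ and $w^2\neq k$, the curvature spans all of $so(n)$, so the field is non-Abelian even for $n=3$.

We define
\begin{equation}\label{defs}
K=\dot\varphi^2+\frac{2Z\dot w^2}{q^2R^2},\qquad B=\frac{Z(k-w^2)^2}{q^2R^2},\qquad h=k-\frac{R^2V}{(n-1)(n-2)}-B .
\end{equation}
Up to a constant factor and a boundary term, the action reduces to
\begin{equation}\label{red}
\int dx\;\sigma\Big[-\frac{d}{dx}\big(R^{n-2}N\big)-R^{n-2}NK+(n-2)R^{n-2}h\Big].
\end{equation}
No equation is lost in this reduction. The gauge field \eqref{ansatz} is the most general one that is invariant, in this frame, under the local isometries of $d\Sigma_k^2$ including reflections. Hence the Yang-Mills equation has only the component conjugate to $w$. The angular Einstein equation follows from the Bianchi identity.

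Put $\mu=\sigma NR^{n-2}$. Varying $N$ and $\sigma$ gives
\begin{equation}\label{einstein}
\dot\sigma=K\sigma,\qquad \dot\mu=(n-2)\,\sigma R^{n-2}h .
\end{equation}
With the help of \eqref{einstein}, the equations for $\psi=\varphi,w$ become
\begin{equation}\label{matter}
N\mathcal E_\psi+(n-2)\,\mathcal G_\psi=0,\qquad
\mathcal E_\psi=\frac{d}{dx}\frac{\partial K}{\partial\dot\psi}-\frac{\partial K}{\partial\psi},\qquad
\mathcal G_\psi=h\frac{\partial K}{\partial\dot\psi}+\frac{\partial h}{\partial\psi}.
\end{equation}

We say that a solution has exponents $(z,\theta)$ if $\sigma R^{-\beta^2}$ and $NR^{-p}$ tend to positive constants as $R\to\infty$, where
\begin{equation}\label{pbeta}
p=\frac{2}{1+\alpha},\qquad \beta^2=\frac{z-1+\alpha}{1+\alpha}.
\end{equation}
Setting $R=r^{1+\alpha}$ and rescaling $t$ then gives \eqref{hv} at large $r$. Both $p$ and $\beta^2$ are positive in the range \eqref{range}.

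\subsection{All solutions with mass-independent hair}
Neither $K$ nor $h$ contains $\sigma$ or $N$. Given the profiles $\varphi$ and $w$, Eq.~\eqref{einstein} therefore determines the metric:
\begin{equation}\label{metric}
\sigma=\exp\int K\,dx,\qquad N=\frac{1}{\sigma R^{n-2}}\Big[(n-2)\int\sigma hR^{n-3}dR-m\Big].
\end{equation}
We call the profiles \emph{mass independent} if they solve \eqref{matter} for two different values of $m$. This is equivalent to $\mathcal E_\psi=\mathcal G_\psi=0$, and then every $m$ gives a solution. The solutions of Ref.~\cite{NMN} have this property with $w\equiv0$. We now find all those with nonconstant $w$.

The definitions \eqref{defs} and the chain rule give
\begin{align}
\mathcal E_w&=\frac{d}{dx}\Big(\frac{4Z\dot w}{q^2R^2}\Big), &
\dot\varphi\,\mathcal E_\varphi+\dot w\,\mathcal E_w&=\dot K-\frac{4Z\dot w^2}{q^2R^2},\label{idE}\\
\mathcal G_w&=\frac{4Z}{q^2R^2}\big[h\dot w+w(k-w^2)\big], &
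\dot\varphi\,\mathcal G_\varphi+\dot w\,\mathcal G_w&=\dot h+2(K-1)h+2k-4B.\label{idG}
\end{align}
By \eqref{idE}, there are constants $\gamma\neq0$ and $K_0$ with $4Z\dot w=-\gamma q^2R^2$ and $K=K_0-\gamma w$. In particular $\dot w$ never vanishes, and we may use $w$ as the variable. On an interval where $w(k-w^2)\neq0$, write $h=w^2/Q$. The condition $\mathcal G_w=0$ gives $\dot w=-(k-w^2)Q/w$, and hence
\[
\frac{4B}{h}=\frac{\gamma(k-w^2)}{w},\qquad \frac{\dot h+2k}{h}=2Q+\frac{k-w^2}{w}\frac{dQ}{dw}.
\]
The vanishing of the last expression in \eqref{idG} is now a linear equation,
\begin{equation}\label{linear}
(k-w^2)\frac{d}{dw}(Q+K-1)+2w\,(Q+K-1)=0 .
\end{equation}
Its general solution is $Q+K-1=C(k-w^2)$. We have thus obtained result (A): \emph{mass-independent profiles with nonconstant $w$ satisfy}
\begin{gather}
K=K_0-\gamma w,\qquad Q=1-K+C(k-w^2),\qquad h=\frac{w^2}{Q},\label{S1}\\
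\dot w=-\frac{(k-w^2)Q}{w},\qquad \dot\varphi^2=K+\frac{\gamma}{2}\dot w,\label{S2}\\
Z=\frac{q^2\gamma R^2w}{4(k-w^2)Q},\qquad
V=\frac{(n-1)(n-2)}{R^2}\Big[k-\frac{4w^2+\gamma w(k-w^2)}{4Q}\Big].\label{S3}
\end{gather}
\emph{Conversely, these formulas and \eqref{metric} solve the field equations for every $m$, on any interval where $Z>0$ and $\dot\varphi^2>0$.}

For the converse, note that $\varphi$ is monotone on such an interval, so \eqref{S3} defines $Z$ and $V$ as functions of $\Phi$. The definitions \eqref{defs} then reproduce \eqref{S1}, and $\mathcal E_w=\mathcal G_w=0$ by construction. The calculation above shows that the right-hand sides of the two remaining identities in \eqref{idE} and \eqref{idG} vanish. Dividing by $\dot\varphi$ gives $\mathcal E_\varphi=\mathcal G_\varphi=0$.

Since $\dot w$ is rational in $w$, the functions $R$, $\sigma$, $Z$ and $V$ are elementary in $w$. Each of $\varphi$ and $N$ is a single integral of an elementary function.

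\subsection{Spherical, planar and hyperbolic black holes}
Suppose that the solution has exponents $(z,\theta)$. Since $K$ is monotone, it tends to $\beta^2$, so $w$ has a finite limit $a$. By \eqref{metric}, $h=w^2/Q$ must be unbounded. As $Q$ has degree at most two, this forces $a\neq0$ and $Q(a)=0$. For $a^2\neq k$ the zero must be simple, because a double zero would give $h=O(x^2)$. Then $N\sim R^p$ requires $d\dot w/dw=-p$ at $w=a$. These three conditions fix the constants:
\begin{equation}\label{const}
\gamma=\frac{p(z-1)a}{k-a^2},\qquad C=\frac{\beta^2-1}{k-a^2},\qquad K=\beta^2-\gamma(w-a),\qquad
Q=\frac{p\,(w-a)\,[za-(z-2)w]}{2(k-a^2)} .
\end{equation}

Now take any $(z,\theta)$ in \eqref{range}, any $k$, and any $a>0$ with $a^2\neq k$. Define the constants by \eqref{const}, and let $w$ approach $a$ from the side on which $Q>0$. Then $|w-a|\sim R^{-p}$ and $\dot\varphi^2\to\beta^2>0$. Moreover $Z>0$ near $w=a$, because $\gamma(k-a^2)>0$. The solution therefore exists on a half-line $R>R_0$, with $h>0$ there.

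For any $R_+>R_0$, choose $m$ so that $N(R_+)=0$. By \eqref{einstein}, $\mu$ is strictly increasing, so $R_+$ is a nondegenerate horizon and $N>0$ outside it. Since $K-\beta^2=O(R^{-p})$ and $h\sim R^p$, the exponents are $(z,\theta)$. This proves result (B): \emph{for all exponents in \eqref{range} and each $k=1,0,-1$, one $SO(n)$ field supports exact hairy black holes with a free mass parameter.}

The kinetic terms are positive, so the null energy condition holds also for $k=-1$. At large $\varphi$ we have
\begin{equation}\label{asymp}
V\propto-e^{(p-2)\varphi/\beta},\qquad Z\propto e^{(p+2)\varphi/\beta}.
\end{equation}
These are the Liouville potential and the first gauge coupling of Ref.~\cite{NMN}. For general $a$ our formulas cover the exterior and a neighborhood of the horizon, and the region $R<R_0$ depends on how $V$ and $Z$ are continued. We turn next to the case in which they cover the whole spacetime.

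\section{The structure of the smooth solitons}\label{sol}
\subsection{Hyperscaling violating solitons}
Let $k=1$. At a smooth center we may take $w\to1$, and $\dot w$ and $\dot\varphi$ are $O(R^2)$, so $K\to0$. The function $w$ is strictly monotone. It cannot reach $-1$ at finite $R$, since \eqref{S2} would give $\dot w=0$ there. If it crossed zero, then $h=-w(1-w^2)/\dot w$ would be negative at all larger $R$, contrary to the asymptotics. Hence $a>0$ and $a\neq1$. Setting $K=0$ at $w=1$ in \eqref{const} gives
\begin{equation}\label{a}
a=\frac{z-1+\alpha}{z-1-\alpha}.
\end{equation}
Thus $|\alpha|<z-1$ is necessary. We normalize the gauge field so that $q=a-1$, and we write
\begin{equation}\label{qc}
w=1+qu,\qquad q=\frac{2\alpha}{z-1-\alpha},\qquad c=\frac{(\beta^2-1)\,\alpha}{z-1},\qquad 0\leq u<1 .
\end{equation}
In Cartesian coordinates with $|X|=R$, the gauge field \eqref{ansatz} is gauge equivalent to
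\begin{equation}\label{cart}
A^{IJ}=-\frac{u}{R^2}\big(X^IdX^J-X^JdX^I\big).
\end{equation}
Equations \eqref{S1}--\eqref{S3} become
\begin{gather}
K=\beta^2u,\qquad Q=(1-u)(1-cu),\qquad h=\frac{w^2}{Q},\qquad \dot u=\frac{u(2+qu)Q}{w},\label{U1}\\
\dot\varphi^2=\beta^2\Big(u-\frac{\dot u}{2}\Big)=\frac{\beta^2u^2(2+qu)}{2w}\,P(u),\qquad P(u)=1+c(1-u)+\frac{q}{2+qu},\label{U2}\\
Z=\frac{\beta^2R^2}{4\dot u},\qquad V=\frac{(n-1)(n-2)}{R^2}\Big[1-\frac{4w^2+\beta^2uw(2+qu)}{4Q}\Big].\label{U3}
\end{gather}
Partial fractions give the metric, with a length $\ell$ that sets the scale of $V$:
\begin{gather}
R^2=\ell^2u\,(1-u)^{-1-\alpha}\Big(1+\frac{qu}{2}\Big)^{q\nu_1}(1-cu)^{2c\nu_2},\qquad
\sigma=\Big[(1-u)^{-\frac{1+\alpha}{2}}\Big(1+\frac{qu}{2}\Big)^{-\nu_1}(1-cu)^{\nu_2}\Big]^{\beta^2},\label{U4}\\
N=\frac{\mu_0(R)-m}{\sigma R^{n-2}},\qquad \mu_0(R)=(n-2)\int_0^R\sigma h\,\bar R^{n-3}d\bar R .\label{U5}
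\end{gather}
Here $\nu_1=q/[(q+2)(q+2c)]$ and $\nu_2=(q+c)/[(1-c)(q+2c)]$. When $q+2c=0$, Eq.~\eqref{U4} is understood as a limit.

It remains to check the signs. We have $q>-1$ and $1-c=\beta^2/(z-1)>0$. So $w$, $Q$ and $Z$ are positive, and $R$ runs from $0$ to $\infty$ as $u$ runs from $0$ to $1$. If $q\geq0$, then $c>-1$ and $P>0$ on $[0,1]$. If $q<0$, then $P$ is strictly concave and $P(1)=2a/(2+q)>0$, so $P>0$ on $[0,1]$ exactly when $P(0)>0$. For $P(0)<0$ the dilaton is imaginary near the center. For $P(0)=0$ the zero is simple, and $\varphi-\varphi(0)\propto R^3$ is not smooth. The conditions are therefore
\begin{equation}\label{solrange}
|\theta|<(n-1)(z-1),\qquad 1+c+\frac q2>0 .
\end{equation}
The second follows from the first whenever $\theta\leq0$ or $z\leq2$, and it holds for every $z$ when $\theta$ is small.

Assume \eqref{solrange}. By \eqref{U1} and \eqref{U2}, $d\varphi/du$ is analytic and positive on an interval $(-\epsilon,1)$. The expressions \eqref{U3} are analytic there too, since $R^2$ and $\dot u$ have simple zeros at $u=0$ and the square bracket vanishes at $u=0$. So $V$ and $Z$ are analytic functions of $\Phi$ on an open half-line that contains all values taken by the dilaton.

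Near the center, $u/R^2$, $\varphi$, $\sigma$ and $h$ are analytic in $R^2$, and $\sigma=h=1$ at $R=0$. For $m=0$ it follows that $N=1+O(R^2)$ is analytic in $R^2$, and $N>0$ everywhere. The metric, the dilaton and the gauge field \eqref{cart} are then smooth on $\mathbb R^{n+1}$. A causal geodesic with Killing energy $E$ and affine parameter $\tau$ obeys $|dR/d\tau|\leq E/\sigma\leq E$. On a bounded interval of $\tau$ it stays at bounded $R$, where its velocity is bounded, so it is complete. For $m>0$, the increasing function $\mu_0$ equals $m$ at exactly one radius.

This gives the first part of result (C): \emph{for $\theta\neq0$ in \eqref{range}, a smooth soliton with mass-independent profiles exists if and only if \eqref{solrange} holds. It is the $m=0$ member of the family \eqref{cart}--\eqref{U5}. Every $m>0$ gives a black hole with a single horizon, and all radii $R_+>0$ occur.}

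\subsection{Lifshitz solitons}
In terms of $u$, Eq.~\eqref{defs} reads $K=\dot\varphi^2+2Z\dot u^2/R^2$ and $B=Zu^2(2+qu)^2/R^2$. These expressions remain valid at $q=0$, where \eqref{cart} describes $n(n-1)/2$ Maxwell fields in magnetic dipole configurations. The family above is smooth at $\theta=0$, where $q=c=0$, and it becomes
\begin{gather}
u=\frac{R^2}{\ell^2+R^2},\qquad \sigma=\Big(1+\frac{R^2}{\ell^2}\Big)^{\frac{z-1}{2}},\qquad
\Phi=\Phi_0+\frac{n-1}{4}\sqrt{z-1}\,\ln\Big(1+\frac{R^2}{\ell^2}\Big),\nonumber\\
N=\frac1\sigma\Big[{}_2F_1\Big(-\frac{z+1}{2},\frac{n-2}{2};\frac n2;-\frac{R^2}{\ell^2}\Big)-\frac{m}{R^{n-2}}\Big].\label{lif}
\end{gather}
Equation \eqref{U3} gives a constant $V$ and $Z=\frac18(z-1)\ell^2(1+R^2/\ell^2)^2$. With a suitable $\Phi_0$ and $\ell^2=(n-2)L^2/(z+n-1)$, this means
\begin{equation}\label{lifaction}
Z=e^{-4\xi_1\Phi/(n-1)},\qquad \xi_1=-\frac{2}{\sqrt{z-1}},\qquad V=2\Lambda=-\frac{(n-1)(z+1)(z+n-1)}{2L^2}.
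\end{equation}
These are exactly the cosmological constant and the first gauge coupling of the Lifshitz model of Ref.~\cite{NMN}. For example, $n=z=3$ and $\ell=1$ give
\begin{equation}\label{ex}
ds^2=-(1+R^2)H\,dt^2+\frac{1+R^2}{H}\,dR^2+R^2d\Omega_2^2,\qquad H=1+\frac{2R^2}{3}+\frac{R^4}{5}-\frac mR .
\end{equation}
As $z\to1$, the metric \eqref{lif} reduces to Schwarzschild-AdS.

The gauge coupling can be switched on without changing \eqref{lifaction}. This is result (D), proved in the Appendix: \emph{fix $n\geq3$, $z>1$, $R_+\geq0$ and any nonzero gauge coupling. The theory \eqref{action}, \eqref{lifaction} has a one-parameter family of spherical solutions with nonconstant $w$ and exponents $(z,0)$. They are smooth solitons if $R_+=0$, and black holes of horizon radius $R_+$ otherwise.} The need for three gauge fields in Ref.~\cite{NMN} thus comes from the Wu-Yang ansatz, and not from the action.

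\section{Thermodynamic behavior of the solutions}\label{thermo}
In this section and the next we consider the exact family \eqref{cart}--\eqref{U5}, including $\theta=0$.

\subsection{Thermodynamic quantities and the first law}
The soliton is a smooth reference background with the same matter fields and the same $\sigma$ as the black holes. The Brown-York mass \cite{BY} relative to it is
\begin{equation}\label{mass}
M=\frac{(n-1)\omega_{n-1}}{8\pi}\lim_{R\to\infty}R^{n-2}\sigma\sqrt N\big(\sqrt{N|_{m=0}}-\sqrt N\big)=\frac{(n-1)\omega_{n-1}}{16\pi}\,m,
\end{equation}
where $\omega_{n-1}$ is the volume of the unit sphere. The temperature and the entropy are
\begin{equation}\label{TS}
T=\frac{\sigma}{4\pi}\frac{dN}{dR}\Big|_{R_+}=\frac{(n-2)\,\sigma h}{4\pi R}\Big|_{R_+},\qquad S=\frac{\omega_{n-1}}{4}R_+^{n-1}.
\end{equation}
Since $m=\mu_0(R_+)$, we have $dm=(n-2)\sigma hR_+^{n-3}dR_+$, which is the first law $dM=T\,dS$. No coupling constant of the action is varied.

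\subsection{Thermal stability}
The vanishing of the last expression in \eqref{idG} gives
\begin{equation}\label{Delta}
\frac{d\ln T}{d\ln R_+}=1-K+\frac{4B-2}{h}=\frac{\Delta(u_+)}{w_+^2},\qquad
\Delta(u)=(1+qu)\big[1+(q+\beta^2)u\big]-2(1-u)(1-cu).
\end{equation}
The heat capacity is therefore $(n-1)Sw_+^2/\Delta(u_+)$. The polynomial $\Delta$ has degree at most two, with $\Delta(0)=-1$ and $\Delta(1)=a(a+\beta^2)>0$. It has exactly one zero $u_*$ in $(0,1)$. The black holes are thermally unstable for $u_+<u_*$ and thermally stable for $u_+>u_*$. For $\theta=0$ the threshold is $R_+=\ell/\sqrt z$.

\subsection{A sharp mass bound for the Lifshitz solutions}
The solutions \eqref{lif} also minimize the mass among nonlinear deformations. Set $q=0$ and $\ell=1$, and define $s>0$ by $Z=\beta^2s^2/8$, with $\beta^2=z-1$. Consider time-symmetric initial data with metric $dR^2/N+R^2d\Sigma_1^2$, gauge field \eqref{cart}, and arbitrary $s(R)$ and $u(R)$. Assume that $N>0$ for $R>R_+$, and that $R_+$ is either a minimal sphere, $N(R_+)=0$, or a smooth center, $R_+=0$. With $\chi=su/R$, the Hamiltonian constraint is
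\[
\dot N+(K+n-2)N=(n-2)h,\qquad K=\frac{\beta^2}{4}\Big(\frac{\dot s^2}{s^2}+\frac{s^2\dot u^2}{R^2}\Big),\qquad h=1+\frac{z+1}{2}R^2-\frac{\beta^2}{2}\chi^2 .
\]
Put $\tilde\sigma=(1+\chi^2)^{\beta^2/2}$ and $\tilde m(R)=\mu_0(R)-\tilde\sigma R^{n-2}N$, where $\mu_0$ belongs to the exact solution. The constraint gives
\begin{equation}\label{mono}
\dot{\tilde m}=\beta^2\tilde\sigma R^{n-2}N\Big[\Big(\frac{\dot s}{2s}-\frac{\chi^2}{1+\chi^2}\Big)^2+\Big(\frac{s\dot u}{2R}-\frac{\chi}{1+\chi^2}\Big)^2\Big]
+(n-2)R^{n-2}\Big[(1+R^2)^{\frac{z+1}{2}}-\tilde\sigma h\Big].
\end{equation}
The second bracket vanishes at $\chi^2=R^2$ and is positive elsewhere, because
\[
\frac{\partial(\tilde\sigma h)}{\partial(\chi^2)}=\frac{z^2-1}{4}\,\frac{\tilde\sigma}{1+\chi^2}\,(R^2-\chi^2).
\]
Hence $\tilde m$ is nondecreasing, and
\begin{equation}\label{penrose}
\tilde m(\infty)\geq\tilde m(R_+)=\mu_0(R_+).
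\end{equation}
If the matter fields agree with \eqref{lif} at large $R$, then $\tilde m(\infty)$ is the parameter $m$ of \eqref{mass}. Equality in \eqref{penrose} forces $\chi^2=R^2$ and $s\propto1+R^2$. This is the solution \eqref{lif}, up to the symmetry that shifts $\Phi$ and rescales $A$. Within this class of data, each black hole is thus the unique configuration of least mass for its area, and the soliton is the ground state.

\section{Phase transition between the soliton and the black holes}\label{crit}
The free energy relative to the thermal soliton is $G=M-TS$, and $dG=-S\,dT$. As $R_+\to0$, both $M$ and $TS$ are $O(R_+^{n-2})$, so $G\to0$. By \eqref{Delta}, $T$ decreases for $u_+<u_*$, so $G$ increases and is positive there. For $u_+>u_*$, $T$ increases and grows like $R_+^{z/(1+\alpha)}$, so $G$ decreases to $-\infty$. Hence $G$ has exactly one zero, and it lies on the stable branch.

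This completes result (C): \emph{for all exponents satisfying \eqref{range} and \eqref{solrange} there is a unique temperature $T_{\rm HP}$ such that the soliton has the lowest free energy in the family for $T<T_{\rm HP}$, and the large black hole has the lowest for $T>T_{\rm HP}$.} The entropy jumps at $T_{\rm HP}$, so this is a first-order transition of the Hawking-Page type \cite{HP}. For the example \eqref{ex},
\[
G=\frac{R_+}{4}\Big(1-\frac23R_+^2-\frac35R_+^4\Big),
\]
and the transition occurs at $R_+^2=(4\sqrt{10}-5)/9$.

There is no upper bound on $z$, in contrast with Refs.~\cite{Tarrio,Pedraza,NMN}. In those families the temperature of a small neutral black hole scales as $r_+^{z-2}$, so it has no minimum for $z>2$. Here a small black hole sits inside a smooth core, and $T\simeq(n-2)/(4\pi R_+)$ for every $z$.

\section{Concluding remarks}\label{end}
Requiring the hair to be independent of the mass reduces the Einstein-Yang-Mills-dilaton system to the linear equation \eqref{linear}. With one gauge field this gives exact black holes for all three horizon curvatures and, in the range \eqref{solrange}, a smooth soliton in place of the singular vacuum.

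Several questions remain open. Except for \eqref{lif}, our closed-form solutions need the couplings \eqref{S3}, which are given parametrically and are exponential only asymptotically. In the purely exponential theory \eqref{lifaction} we have proved that non-Abelian solutions exist near the Abelian limit, but we have no closed form for them. Our families carry no independent charge, so they do not display the small-large transition of Ref.~\cite{NMN}. Finally, the bound \eqref{penrose} covers only $q=0$ and data of the stated form. We have not studied nonspherical perturbations, or dynamical stability for $q\neq0$.

\section*{APPENDIX: Non-Abelian solutions of the exponential Lifshitz theory}
We use the following standard result \cite{Fenichel}. Suppose that a smooth vector field has a manifold of equilibria whose normal eigenvalues have nonzero real part. Then the local stable and unstable manifolds of the individual equilibria are smooth and depend differentiably on the equilibrium. The union $W^s$ of the stable manifolds is a $C^1$ submanifold. Orbits in $W^s$ converge exponentially, and linearized solutions tangent to $W^s$ remain bounded.

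Set $\ell=1$, $Z=\beta^2s^2/8$, $w=1+qu$ and $b=u(1+qu/2)$, and regard $q$ as a small parameter with $\dot q=0$. For the theory \eqref{lifaction}, Eqs.~\eqref{einstein} and \eqref{matter} become
\begin{gather}
\dot s=ys,\qquad \dot u=\frac{jR^2}{s^2},\qquad \dot N=(n-2)h-(K+n-2)N,\nonumber\\
N\,\frac{dj}{dx}=-(n-2)\Big(hj-\frac{2s^2bw}{R^2}\Big),\qquad
N\Big(\dot y-\frac{j^2R^2}{s^2}\Big)=-(n-2)\Big(hy-\frac{2s^2b^2}{R^2}\Big),\label{sys}\\
K=\frac{\beta^2}{4}\Big(y^2+\frac{j^2R^2}{s^2}\Big),\qquad h=1+\frac{z+1}{2}R^2-\frac{\beta^2s^2b^2}{2R^2}.\nonumber
\end{gather}
The first two equations define $y$ and $j$. The solution \eqref{lif} is $q=0$, $s=h=1+R^2$, $u=R^2/s$, $y=2u$, $j=2$, as one can check directly.

\emph{Step 1: the inner boundary.} In the variables $(R^2,s,u/R^2,y,j,N,q)$ the system is autonomous and smooth at $R^2=0$. It has the equilibria $R^2=y=0$, $N=1$, $j=2s^2u/R^2$, with normal eigenvalues $2$, $2-n$, $2-n$ and $-n$. The unstable manifold of each equilibrium is a smooth graph over $R^2$, and so it is a solution with a smooth center.

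For a horizon, multiply the vector field by $N$. The equilibria are then $N=0$, $hj=2s^2bw/R^2$, $hy=2s^2b^2/R^2$. The normal eigenvalues are $(n-2)h$ and, twice, $-(n-2)h$. For $h>0$ the unstable manifold is a smooth graph over $N$ with $dR/dN>0$, and so it is a solution with a smooth nondegenerate horizon.

In both cases we impose $s=1+R_+^2$ and $u/R^2=\lambda/(1+R_+^2)$ at $R=R_+$. We obtain regular solutions that depend differentiably on $(\lambda,q)$, and $(1,0)$ is the solution \eqref{lif}. For $(\lambda,q)$ close enough to $(1,0)$, they reach any prescribed large radius with $N>0$.

\emph{Step 2: infinity.} Put $\rho=s/R^2$, $\nu=N/R^2$ and $D=z+n-1$. In the variables $(R^{-2},\rho,u,y,j,\nu,q)$ the system is autonomous and smooth at $R^{-2}=0$. It has a two-dimensional manifold of equilibria, parametrized by $(u,q)$ near $(1,0)$:
\[
R^{-2}=0,\qquad \rho b=1,\qquad y=2,\qquad j=\frac{2w}{b},\qquad \nu=\frac{n-2}{D}.
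\]
The linearization is block triangular. The variables $R^{-2}$, $j$ and $\nu$ give the eigenvalues $-2$, $-D$ and $-D$. The pair $(\rho,y)$ gives the roots of $\kappa^2+D\kappa-2(z+1)D=0$, of which one is positive and one is negative. Hence $W^s$ is a hypersurface, and it contains the solution \eqref{lif} at large $R$. On $W^s$ we have $K\to z-1$ and $\nu\to(n-2)/D$ exponentially in $x$, so the exponents are $(z,0)$.

\emph{Step 3: transversality.} For $q=0$, Eqs.~\eqref{einstein} and \eqref{sys} show that $\mu(y-ju)$ is constant. Since $\mu$ vanishes at the inner boundary, $y=ju$. With $\chi=su/R$ and $\Xi=\dot\chi/\chi$, this gives $y=(1+\Xi)\chi^2/(1+\chi^2)$, and the equation for $y$ becomes
\[
N\Big[\dot\Xi+\frac{\Xi^2-1}{1+\chi^2}\Big]=-(n-2)\big[h(1+\Xi)-2(1+\chi^2)\big].
\]
Let $\delta=\partial_\lambda\ln\chi$ at $\lambda=1$, where $\chi=R$ and $\Xi=1$. Linearizing, and using $\dot u/u=2/(1+R^2)$, we find
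\begin{equation}\label{jacobi}
\frac{d}{dx}\big(\mu u\dot\delta\big)=2(z+1)\,u^2\dot\mu\,\delta .
\end{equation}
At the inner boundary $\delta=1$ and $\mu u\dot\delta=0$. Since $\dot\mu>0$, it follows that $\delta$ is increasing. As $u\to1$ and $\mu\to\infty$, integrating \eqref{jacobi} gives $\liminf_{x\to\infty}\dot\delta\geq2(z+1)$. So $\delta=\partial_\lambda\ln(\rho u)$ is unbounded, and the variation in $\lambda$ is not tangent to $W^s$.

\emph{Step 4: conclusion.} Apply the implicit function theorem to a defining function of $W^s$, evaluated at a fixed large radius. For every small $q$ it gives a value $\lambda(q)$ for which the regular solution lies in $W^s$. If $q\neq0$, then $w$ is nonconstant because $j$ is close to $2$. Its limit is $w(\infty)=1+q+o(q)$, so we obtain a continuum of inequivalent solutions.

Finally, let $q_0\neq0$ be the prescribed gauge coupling. Replace $A$ by $(q/q_0)A$, and shift $\Phi$ by the constant that multiplies $Z$ by $(q_0/q)^2$. This leaves $ZF^2$, $w$, the metric and the constant $V$ unchanged. It maps each of the solutions above to a solution with coupling $q_0$, which proves (D).

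\begin{thebibliography}{99}
\bibitem{Kachru} S. Kachru, X. Liu and M. Mulligan, Phys. Rev. D {\bf 78}, 106005 (2008).
\bibitem{Huijse} L. Huijse, S. Sachdev and B. Swingle, Phys. Rev. B {\bf 85}, 035121 (2012).
\bibitem{Tarrio} J. Tarrio and S. Vandoren, JHEP {\bf 09}, 017 (2011).
\bibitem{Alishahiha} M. Alishahiha, E. \'O Colg\'ain and H. Yavartanoo, JHEP {\bf 11}, 137 (2012).
\bibitem{Pedraza} J. F. Pedraza, W. Sybesma and M. R. Visser, \emph{Hyperscaling violating black holes with spherical and hyperbolic horizons}, arXiv:1807.09770.
\bibitem{NMN} F. Naeimipour, B. Mirza and S. Nasirimoghadam, \emph{Lifshitz and hyperscaling violated Yang-Mills-dilaton black holes}, arXiv:2112.08260.
\bibitem{Devecioglu} D. O. Devecio\u{g}lu, Phys. Rev. D {\bf 89}, 124020 (2014).
\bibitem{FanLu} Z.-Y. Fan and H. L\"u, arXiv:1501.01727 and arXiv:1501.05318.
\bibitem{FengGeng} X.-H. Feng and W.-J. Geng, arXiv:1502.00863.
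\bibitem{Canfora} F. Canfora, J. Oliva and M. Oyarzo, arXiv:2111.11915.
\bibitem{Danielsson} U. H. Danielsson and L. Thorlacius, JHEP {\bf 03}, 070 (2009).
\bibitem{Mann} R. Mann, L. Pegoraro and M. Oltean, \emph{Lifshitz solitons}, arXiv:1109.5044.
\bibitem{Way} B. Way, arXiv:1207.4205.
\bibitem{Gonzalez} H. A. Gonz\'alez, D. Tempo and R. Troncoso, arXiv:1107.3647.
\bibitem{CV} A. H. Chamseddine and M. S. Volkov, Phys. Rev. Lett. {\bf 79}, 3343 (1997).
\bibitem{Meessen} P. Meessen, Phys. Lett. B {\bf 665}, 388 (2008).
\bibitem{Anabalon} A. Anabal\'on, JHEP {\bf 06}, 127 (2012).
\bibitem{FLW} X.-H. Feng, H. L\"u and Q. Wen, Phys. Rev. D {\bf 89}, 044014 (2014).
\bibitem{VG} M. S. Volkov and D. V. Gal'tsov, Phys. Rept. {\bf 319}, 1 (1999).
\bibitem{BR} J. J. van der Bij and E. Radu, Phys. Lett. B {\bf 536}, 107 (2002).
\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
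\bibitem{HP} S. W. Hawking and D. N. Page, Commun. Math. Phys. {\bf 87}, 577 (1983).
\bibitem{Fenichel} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\end{thebibliography}
\end{document}
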